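\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsq}{\hfill\rule{.8ex}{1ex}}

\begin{document}
\begin{center}
{\Large\bf Nearly Optimal Packings of Lines in All Large Real Dimensions}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

For every $\eps>0$ and every large $d$ we construct $c(\eps)d^2$ lines in $\RR^d$, spanned by $\pm1$ vectors, whose cosines are at most $(1+\eps)/\sqrt d$. The Welch bound for $N$ real lines is therefore asymptotically sharp whenever $N/d\to\infty$ and $N/d^2\to0$, and Kerdock codes have approximate analogues of every large length.

\section{Introduction}

Let $u_1,\ldots,u_N$ be unit vectors in $\RR^d$. The coherence of the lines they span is $\max_{j\ne k}|u_j\cdot u_k|$, and we write $\mu=\mu(d,N)$ for its smallest possible value. Finding $\mu$ is the packing problem in the Grassmannian of lines \cite{CHS}. Welch \cite{Welch} showed that
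\begin{equation}\label{welch}
\mu^2\ \ge\ \frac{N-d}{d(N-1)}\,,
\end{equation}
and Levenshtein \cite{Lev82} that
\begin{equation}\label{lev}
N\ \le\ \frac{d(d+2)(1-\mu^2)}{3-(d+2)\mu^2}\qquad\mbox{if }\ \mu^2<\frac3{d+2}\,.
\end{equation}
When $N/d\to\infty$, the first bound says that $\mu\sqrt d\ge1-o(1)$. The second shows that $\mu\sqrt d$ stays away from 1 once $N\ge Cd^2$ with $C>1/2$. The problem considered here is whether $\mu\sqrt d\to1$ when $N$ grows faster than $d$ and more slowly than $d^2$.

For complex lines the answer is yes. The $p+1$ mutually unbiased bases of $\CC^p$ exist for every prime $p$ \cite{Alltop,WF}, and there are many other complex families that meet or approach the bound (see \cite{DF,WWFY} and their references). The real case is more rigid, since nearly all the inner products must be close to one of two numbers. Kerdock codes give $d(d+2)/2$ lines of coherence $1/\sqrt d$, but only when $d$ is a power of 4 \cite{Ker,CCKS}. The equiangular lines of de Caen \cite{dC} come from the same codes and are tied to the same powers. The known infinite families of real frames that attain \eqref{welch}, and the real unbiased bases obtained from Latin squares, have $N=O(d^{3/2})$ \cite{FM,WB}. For general $d$ and substantially larger $N$, the best estimate we know of is $\mu\sqrt d\le\sqrt2+o(1)$, obtained by regarding $\CC^p$ as $\RR^{2p}$. For $\pm1$ vectors of prime length, Legendre symbols of quadratic polynomials give the constant 2.

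It turns out that the powers of 4 are not needed. We show that $\mu\sqrt d\to1$ throughout the range in question, with no condition on $d$, and that $\pm1$ vectors suffice.

Our construction shares its setting with the packings of Shor and Sloane \cite{SS}, and resembles them in form. Their subspaces form an orbit of a Clifford group, which makes every angle computable. To double the dimension they use, among other things, the direct sums $P\oplus P$ and $P\oplus P^\perp$, in which the second summand is an image of the first under the extraspecial group. We take direct sums of many such images of a Kerdock line. The number of summands is not a power of 2, and they are chosen so that their contributions to every inner product cancel almost as well as Parseval's identity allows.

The closest result in spirit is Schmidt's theorem \cite{Sch} that there are Boolean functions with asymptotically flat spectrum in an odd number of variables. That also removes a restriction to powers of 4, but it concerns a single function of length $2^k$, and its method is different.

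Section~2 describes the group and uses the Kerdock lines to reduce the problem to one whose size does not depend on $d$. Section~3 solves the reduced problem and proves the theorem.

\section{The group}

Let $\FF$ be the field of order 2, and index the coordinates of $\RR^{2^k}$ by $\FF^k$. The group $\mathcal G_k$ of \cite{SS} is generated by the affine permutations of $\FF^k$ and the Hadamard transform on one binary digit. The translations and the sign changes $\pm(-1)^{a\cdot x}$ generate a normal extraspecial subgroup. The images of a coordinate vector under $\mathcal G_k$ are, up to scale, the minimal vectors of the two Barnes--Wall lattices. Those of full support have the form $\pm(-1)^{q(x)}$ with $q$ quadratic, and the Kerdock lines are among them. We shall need only the following description of these lines, which is a version of the one given over $\mathbb Z_4$ in \cite{HKCSS,CCKS}.

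Let $K$ be the field of order $2^m$, with $m$ odd, and put $\chi(x)=(-1)^{\Tr\,x}$. There is a basis of $K$ over $\FF$ in which $\Tr(xy)$ is the ordinary dot product \cite{Lempel}. Let $\mathrm{wt}(x)$ be the Hamming weight in this basis, and let $\zeta(x)=i^{\mathrm{wt}(x)}$. Then
\begin{equation}\label{zeta}
\zeta(x+y)=\zeta(x)\zeta(y)\chi(xy),\qquad \sum_{x\in K}\zeta(x)=(1+i)^m .
\end{equation}
The vectors $(\zeta(ux)\chi(ax))_{x\in K}$, for $u,a\in K$, are complex forms of Kerdock vectors. Replacing $ux$ by $ux+\lambda$, where $\zeta(\lambda)=\pm1$, multiplies such a vector by $\pm\chi(u\lambda x)$, that is, by an element of the extraspecial group. The summands of our direct sums arise in this way, from a set of values of $\lambda$ specified as follows.

A {\em seed} is a nonempty subset $X$ of a finite vector space $V$ over $\FF$, together with a quadratic form $q$ on $V$. Its {\em height} is
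$$
h=\max_{\beta}\Bigl|\sum_{\theta\in X}(-1)^{q(\theta)+\beta(\theta)}\Bigr| ,
$$
where $\beta$ runs through the linear forms on $V$. By Parseval's identity $h^2\ge|X|$.

\paragraph{Lemma 1.}
{\em Let $(X,q)$ be a seed of height $h$. For every sufficiently large odd $m$ there are $4^m$ vectors of length $2^{m+1}|X|$, with entries $\pm1$, any two of which have inner product at most $2^{(m+1)/2}h$ in absolute value.}

\paragraph{Proof.}
Write $q$ as a sum of monomials $\theta_j\theta_k$, where $j=k$ is allowed. The binary vector
$$(\theta_j,\ \theta_k,\ \theta_j+\theta_k,\ \theta_j+\theta_k,\ \theta_j+\theta_k)$$
has weight congruent to $2\theta_j\theta_k$ modulo 4. For large $m$ we may concatenate these vectors and append zeros, obtaining an $\FF$-linear map $\lambda:V\to K$ with $\zeta(\lambda(\theta))=(-1)^{q(\theta)}$. For $u,a\in K$ define
$$
z_{u,a}(x,\theta)=\zeta(ux+\lambda(\theta))\,\chi(ax),\qquad x\in K,\ \theta\in X .
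$$
If $a\ne b$, then $z_{u,a}$ and $z_{u,b}$ are orthogonal, as is seen by summing over $x$.

Suppose that $w=u+v\ne0$, and fix $\lambda=\lambda(\theta)$. Since $ux+\lambda=wx+(vx+\lambda)$ and $\chi(y^2)=\chi(y)$, it follows from \eqref{zeta} that
\begin{align*}
z_{u,a}(x,\theta)\,\overline{z_{v,b}(x,\theta)}
&=\zeta(wx)\,\chi\bigl(wvx^2+w\lambda x+(a+b)x\bigr)\\
&=\zeta(wx)\,\chi\bigl(wx(\lambda+\kappa)\bigr)
=\zeta(wx+\lambda+\kappa)\,\overline{\zeta(\lambda+\kappa)},
\end{align*}
where $\kappa=(\sqrt{wv}+a+b)/w$ depends on neither $x$ nor $\theta$. Summing over $x$, and then over $\theta$, gives
$$
\langle z_{u,a},z_{v,b}\rangle=(1+i)^m\,\overline{\zeta(\kappa)}\,\sum_{\theta\in X}(-1)^{q(\theta)}\chi(\kappa\lambda(\theta)) .
$$
The last sum is real and at most $h$ in absolute value. Because $m$ is odd, the factor in front of it has real part $\pm2^{(m-1)/2}$.

Now replace each entry $z$ by the real and imaginary parts of $(1+i)z$. This produces $\pm1$ vectors of length $2^{m+1}|X|$, whose inner products are twice the real parts of the Hermitian ones. \bsq

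\bigskip
The lines obtained in dimension $d=2^{m+1}|X|$ thus have coherence at most $(h/\sqrt{|X|})/\sqrt d$. The point of the calculation is that the same form $q$ appears for every pair $u\ne v$, so that one seed controls all the inner products at once.

A seed with $h^2=|X|$ gives nothing new. All the sums defining its height must equal $\pm h$, and Fourier inversion then shows that $h$ divides $|V|$, so that $|X|$ is a power of 4. We therefore look for seeds in which $h^2$ is only slightly larger than $|X|$.

\section{The construction}

We begin with a nonempty set $\Sigma\subseteq A=\FF^\ell$, $\ell\ge1$, and its Fourier coefficients
$$\widehat\Sigma(s)=\sum_{z\in\Sigma}(-1)^{s\cdot z}.$$
The plan is to multiply each coefficient by a suitable power of 2, at the price of confining it to a coordinate subspace, and then to combine many copies of the result on mutually orthogonal subspaces. Combining functions with disjoint spectra is a familiar device in the theory of Boolean functions (see for instance \cite{ZX}). What needs care here is that all the signs must come from a single quadratic form.

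We use two elementary sums. If $B$ is an $n\times n$ matrix over $\FF$, then
\begin{equation}\label{sums}
\sum_{x,y\in\FF^n}(-1)^{x\cdot By+b\cdot x+c\cdot y}=
\begin{cases}
\pm2^n & \mbox{if $B$ is nonsingular},\\
4^n & \mbox{if $B=0$ and $b=c=0$},\\
0 & \mbox{if $B=0$ and $(b,c)\ne(0,0)$}.
\end{cases}
\end{equation}

Suppose that we are given integers $e(s)\ge\ell$ for the nonzero $s\in A$, integers $t\ge1$ and $g\ge\ell$, and a real number $M$, such that
\begin{equation}\label{data}
2^{e(s)}|\widehat\Sigma(s)|\le M\quad(s\ne0),\qquad t\sum_{s\ne0}4^{-e(s)}\le1,\qquad t\le4^g .
\end{equation}
Put $E=\max e(s)$. We make the following choices.

(i) For each $s\ne0$, choose an $\FF$-linear injection $\phi$ of $A$ into the field of order $2^{e(s)}$, with $\phi(s)=1$. For $s'\in A$, let $L_s(s')$ be the $E\times E$ matrix whose leading $e(s)\times e(s)$ block represents multiplication by $\phi(s')$, and whose other entries are zero. Then $L_s$ is linear, $I+L_s(s')$ is nonsingular for $s'\ne s$, and
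$$I+L_s(s)=\mathrm{diag}\{0_{e(s)},\,I_{E-e(s)}\}.$$
Set $L_0=0$. In the same way, using the field of order $2^g$, choose a linear map $L_*$ from $A$ to the $g\times g$ matrices such that $L_*(s')$ is nonsingular for $s'\ne0$.

(ii) Regard a pair in $\FF^E\times\FF^E$ as a word of length $E$ over the four-letter alphabet $\FF^2$. For $s\ne0$ and $1\le k\le t$, choose a pair $(b_{s,k},c_{s,k})$, and let $D_{s,k}$ be the set of pairs that agree with it in the first $e(s)$ letters. The second condition in \eqref{data} is Kraft's inequality, so the choice can be made with all the $D_{s,k}$ disjoint. Set $b_{0,k}=c_{0,k}=0$. Also choose $t$ distinct pairs $(b^*_k,c^*_k)\in\FF^g\times\FF^g$.

Let $Y$ be the space whose elements $v$ consist of a pair $(x_\sigma,y_\sigma)\in\FF^E\times\FF^E$ for each $\sigma\in A$, and one further pair $(x_*,y_*)\in\FF^g\times\FF^g$. Thus $|Y|=4^j$, where $j=E|A|+g$. There will be one copy of $\Sigma\times Y$ for each $\nu=(\tau,k)$ with $\tau\in A$ and $1\le k\le t$. For such a $\nu$, define a map $\Phi_\nu:Y\to A$ and a linear form $\Lambda_\nu$ on $Y$ by
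\begin{align*}
s\cdot\Phi_\nu(v)&=x_*\cdot L_*(s)y_*+\sum_{\sigma\in A}x_\sigma\cdot L_{\sigma+\tau}(s)y_\sigma\qquad(s\in A),\\
\Lambda_\nu(v)&=b^*_k\cdot x_*+c^*_k\cdot y_*+\sum_{\sigma\in A}\bigl(b_{\sigma+\tau,k}\cdot x_\sigma+c_{\sigma+\tau,k}\cdot y_\sigma\bigr).
\end{align*}
The first equation does define $\Phi_\nu$, because its right side is linear in $s$. Finally, let $W$ be the space with one coordinate $w_\nu$ for each $\nu$, and let $1_\nu$ be the corresponding basis vector. The seed lies in $V=W\times A\times Y$, and is given by
\begin{align*}
X&=\{(1_\nu,z,v):\ z+\Phi_\nu(v)\in\Sigma\},\\
q(w,z,v)&=\sum_{\sigma\in A}x_\sigma\cdot y_\sigma+\sum_{\nu=(\tau,k)}w_\nu\bigl(\tau\cdot z+\Lambda_\nu(v)\bigr).
\end{align*}

\paragraph{Lemma 2.}
{\em This seed has $|X|=4^j\,t\,|A|\,|\Sigma|$ and height $h\le2^j(M+2^g|\Sigma|)$.}

\paragraph{Proof.}
For each $\nu$ and $v$ there are $|\Sigma|$ choices of $z$, which gives the size.

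Fix a linear form $\beta$ on $V$. Let $\rho\in A$ be its coefficient on $z$, let $(\xi_\sigma,\eta_\sigma)$ be its coefficients on $(x_\sigma,y_\sigma)$, and let $(\xi_*,\eta_*)$ be those on $(x_*,y_*)$. Consider the part of the sum $\sum_X(-1)^{q+\beta}$ that comes from the copy $\nu=(\tau,k)$, and put $s=\rho+\tau$. The coordinates $w$ contribute only a sign, and the sum over $z$ is $\widehat\Sigma(s)(-1)^{s\cdot\Phi_\nu(v)}$. What remains is a product of sums of the kind in \eqref{sums}. There is one for each $\sigma$, with matrix $I+L_{\sigma+\tau}(s)$, and one more with matrix $L_*(s)$.

Suppose $s\ne0$. The only singular matrix is then the one with $\sigma+\tau=s$, that is, with $\sigma=\rho$. The corresponding factor is $\pm2^{E+e(s)}$ if $(\xi_\rho,\eta_\rho)\in D_{s,k}$, and zero otherwise. So this copy contributes at most $2^{j+e(s)}|\widehat\Sigma(s)|\le2^jM$ in absolute value. Different copies give different pairs $(s,k)$, and the sets $D_{s,k}$ are disjoint. Hence at most one of the copies with $s\ne0$ contributes at all.

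Suppose $s=0$. Now the only singular matrix is $L_*(0)=0$. The copy contributes $\pm2^{j+g}|\Sigma|$ if $(\xi_*,\eta_*)=(b^*_k,c^*_k)$, and nothing otherwise. This happens for at most one $k$, and the bound on $h$ follows. \bsq

\bigskip
Little is lost in Lemma 2 if $\Sigma$ is sparse and its Fourier coefficients are all close to powers of 2 times one fixed number. To escape from the powers of 4, that number should not itself be a power of 2. We use the partial spread sets of Dillon \cite{Dil}, with one third of the lines of a spread.

Let $r$ be an odd power of 2, so that $p=(r+1)/3$ is an integer. In the plane over the field of order $r$, take $p$ of the $r+1$ lines through the origin, and let $\Sigma_1$ be the set of nonzero points on them. A nontrivial additive character of the plane is trivial on exactly one of the $r+1$ lines, and each line arises from $r-1$ characters. The Fourier coefficients of $\Sigma_1$ are therefore
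$$
p(r-1)\ \mbox{ (once)},\qquad 2p-1\ \mbox{ ($p(r-1)$ times)},\qquad -p\ \mbox{ ($2p(r-1)$ times)}.
$$
For example, when $r=8$ the set has 21 points in $\FF^6$, and its coefficients are $21$, $5$ and $-3$, close in absolute value to $3\cdot8$, $3\cdot2$ and $3\cdot1$. In general, let $\omega(s)$ equal $r$, $2$ and $1$ in the three cases. Then
\begin{equation}\label{omega}
|\widehat\Sigma_1(s)|\le p\,\omega(s),\qquad \sum_s\omega(s)^2=r^2+6p(r-1)<3r^2 .
\end{equation}

\paragraph{Theorem.}
{\em For every $\eps>0$ there is a $c>0$ with the following property. For every sufficiently large $d$ there are at least $cd^2$ vectors in $\{\pm1\}^d$, any two of which have inner product at most $(1+\eps)\sqrt d$ in absolute value.}

\paragraph{Proof.}
Choose $0<\delta<1/2$ so small that $2\delta+14\sqrt{2\delta}<\eps$.

We first show that for every integer $a$ with $2\cdot3^{-a/2}\le\delta$ there are a seed and a power of two, $J$, such that
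\begin{equation}\label{seed}
(1-\delta)\,9^{-a}J^2\le|X|\le9^{-a}J^2,\qquad h\le(1+2\delta)\,3^{-a}J .
\end{equation}
Take $r$ so large that $(1+1/r)^a\le1+\delta$ and $(1-r^{-2})^a>1-\delta$. Let $\Sigma$ be the Cartesian power $\Sigma_1^a$, so that $|A|=r^{2a}$ and $|\Sigma|=3^{-a}(r^2-1)^a$. Extend $\omega$ multiplicatively to $A$. Its values are powers of 2, and by \eqref{omega}
$$
|\widehat\Sigma(s)|\le p^a\omega(s),\qquad \sum_s\omega(s)^2<3^ar^{2a}.
$$
For a large integer $f$ put
$$
2^{e(s)}=2^f/\omega(s),\qquad M=2^fp^a,\qquad t=\lfloor4^f3^{-a}r^{-2a}\rfloor ,
$$
and let $g$ be the least integer with $4^g\ge t$. Then \eqref{data} holds, and $e(s)\ge\ell$ and $g\ge\ell$ when $f$ is large enough. Apply Lemma 2, and set $J=2^{j+f}r^a$. The ratio $|X|/(9^{-a}J^2)$ is at most 1, and it tends to $(1-r^{-2})^a$ as $f\to\infty$. Since $2^g\le2\sqrt t\le2^{f+1}3^{-a/2}r^{-a}$, we also have
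$$
h\le2^j\bigl(2^fp^a+2^{f+1}3^{-3a/2}r^a\bigr)=3^{-a}J\bigl((1+1/r)^a+2\cdot3^{-a/2}\bigr).
$$
So \eqref{seed} holds for large $f$.

Next we match the dimension. Because $\log_49$ is irrational, the numbers $a\log_49$, with $a$ as above, are dense modulo 1. Hence there is a finite set of such $a$ with the property that, for every $d$,
$$(1-\delta)d\le4^k9^{-a}\le d$$
for some $a$ in the set and some integer $k$. Fix a seed satisfying \eqref{seed} for each member of this finite set. Given a large $d$, choose $a$ and $k$ in this way, and define $m$ by $2^{m+1}=4^k/J^2$. Then $m$ is odd, and it tends to infinity with $d$. Lemma 1 supplies $4^m$ vectors of length $d_0=2^{m+1}|X|$, where $(1-\delta)^2d\le d_0\le d$. Their inner products are at most
$$2^{(m+1)/2}h\le(1+2\delta)\,2^k3^{-a}\le(1+2\delta)\sqrt d$$
in absolute value. Their number is $d_0^2/(4|X|^2)$. This is at most $d^2$, and it is at least $cd^2$ for some $c>0$ depending only on $\eps$, since only finitely many seeds are used.

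It remains to append $R=d-d_0\le2\delta d$ further coordinates. Write $R$ as a sum of distinct powers of 2. For each term $2^n\ge d^{3/4}$ we have $8^n\ge d^2$, so we may assign to our vectors distinct triples $(a_1,a_3,a_5)$ from the field of order $2^n$. Append the block
$$\bigl((-1)^{\Tr(a_1x+a_3x^3+a_5x^5)}\bigr)_x ,$$
where $x$ runs through that field. The Weil--Carlitz--Uchiyama bound \cite{CU} states that $|\sum_x(-1)^{\Tr\,F(x)}|\le(\deg F-1)2^{n/2}$ for any polynomial $F$ of odd degree. These blocks therefore change each inner product by at most
$$\sum_{2^n\le R}4\cdot2^{n/2}\le14\sqrt R\le14\sqrt{2\delta d}.$$
Fewer than $2d^{3/4}$ coordinates are left, and we fill them with independent random signs. By Hoeffding's inequality, they change a given inner product by more than $d^{2/5}$ with probability at most $2\exp(-d^{1/20}/4)$. There are fewer than $d^4$ pairs, so for large $d$ some choice of signs avoids all these events. Every inner product is then at most
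$$(1+2\delta+14\sqrt{2\delta})\sqrt d+d^{2/5}\le(1+\eps)\sqrt d$$
in absolute value, for large $d$. \bsq

\bigskip
Together with \eqref{welch}, the theorem shows that
$$
\mu(d,N)=\frac{1+o(1)}{\sqrt d}\qquad\mbox{whenever }\ N/d\to\infty\ \mbox{ and }\ N/d^2\to0 ,
$$
which answers the question in Section~1. It also determines the order of magnitude of the largest number of lines in $\RR^d$ with coherence at most $\gamma/\sqrt d$, for fixed $1<\gamma<\sqrt3$. By the theorem and \eqref{lev} this number is $\Theta(d^2)$, whereas for $\gamma<1$ it is at most $d/(1-\gamma^2)$ by \eqref{welch}.

For binary codes the same threshold appears. If $\gamma>1$, there are codes of every large length $d$ with $\Omega(d^2)$ words and minimal distance at least $(d-\gamma\sqrt d)/2$. If $\gamma<1$, such a code has only $O(d^{3/2})$ words. The latter follows from Levenshtein's bound \cite{Lev98}: if $N$ unit vectors in $\RR^d$ have inner products at most $s$, where $0\le s\le1/(1+\sqrt{d+3})$, then $N\le d(1-s)(2+(d+1)s)/(1-ds^2)$.

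Our constant $c$ is extremely small, and it tends to zero with $\eps$. The argument therefore does not decide whether $\mu(d,N)\sqrt d\to1$ when $N$ is a fixed multiple of $d^2$ below $d^2/2$. This is true along the powers of 4, and we do not know whether it holds for general $d$.

\begin{thebibliography}{99}

\bibitem{Alltop} W. O. Alltop, Complex sequences with low periodic correlations, {\em IEEE Trans. Inform. Theory} {\bf 26} (1980), 350--354.

\bibitem{dC} D. de Caen, Large equiangular sets of lines in Euclidean space, {\em Electron. J. Combin.} {\bf 7} (2000), R55.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel, $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, {\em Proc. London Math. Soc.} {\bf 75} (1997), 436--480.

\bibitem{CU} L. Carlitz and S. Uchiyama, Bounds for exponential sums, {\em Duke Math. J.} {\bf 24} (1957), 37--41.

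\bibitem{CHS} J. H. Conway, R. H. Hardin and N. J. A. Sloane, Packing lines, planes, etc.: packings in Grassmannian spaces, {\em Experiment. Math.} {\bf 5} (1996), 139--159.

\bibitem{Dil} J. F. Dillon, {\em Elementary Hadamard Difference Sets}, Ph.D. thesis, University of Maryland, 1974.

\bibitem{DF} C. Ding and T. Feng, A generic construction of complex codebooks meeting the Welch bound, {\em IEEE Trans. Inform. Theory} {\bf 53} (2007), 4245--4250.

\bibitem{FM} M. Fickus and D. G. Mixon, Tables of the existence of equiangular tight frames, arXiv:1504.00253.

\bibitem{HKCSS} A. R. Hammons, P. V. Kumar, A. R. Calderbank, N. J. A. Sloane and P. Sol\'e, The $\mathbb Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes, {\em IEEE Trans. Inform. Theory} {\bf 40} (1994), 301--319.

\bibitem{Ker} A. M. Kerdock, A class of low-rate nonlinear binary codes, {\em Inform. and Control} {\bf 20} (1972), 182--187.

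\bibitem{Lempel} A. Lempel, Matrix factorization over $GF(2)$ and trace-orthogonal bases of $GF(2^n)$, {\em SIAM J. Comput.} {\bf 4} (1975), 175--186.

\bibitem{Lev82} V. I. Levenshtein, Bounds on the maximal cardinality of a code with bounded modulus of the inner product, {\em Soviet Math. Dokl.} {\bf 25} (1982), 526--531.

\bibitem{Lev98} V. I. Levenshtein, Universal bounds for codes and designs, in {\em Handbook of Coding Theory}, Elsevier, 1998, pp.~499--648.

\bibitem{Sch} K.-U. Schmidt, Asymptotically optimal Boolean functions, {\em J. Combin. Theory Ser. A} {\bf 164} (2019), 50--59.

\bibitem{SS} P. W. Shor and N. J. A. Sloane, A family of optimal packings in Grassmannian manifolds, {\em J. Algebraic Combin.} {\bf 7} (1998), 157--163.

\bibitem{WWFY} Y. Wei, J. Wang, F.-W. Fu and W. Yin, New families of asymptotically optimal codebooks from vectorial dual-bent functions, arXiv:2606.29950.

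\bibitem{Welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, {\em IEEE Trans. Inform. Theory} {\bf 20} (1974), 397--399.

\bibitem{WB} P. Wocjan and T. Beth, New construction of mutually unbiased bases in square dimensions, {\em Quantum Inf. Comput.} {\bf 5} (2005), 93--101.

\bibitem{WF} W. K. Wootters and B. D. Fields, Optimal state-determination by mutually unbiased measurements, {\em Ann. Physics} {\bf 191} (1989), 363--381.

\bibitem{ZX} W. Zhang and G. Xiao, Constructions of almost optimal resilient Boolean functions on large even number of variables, {\em IEEE Trans. Inform. Theory} {\bf 55} (2009), 5822--5831.

\end{thebibliography}
\end{document}
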